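\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ao}{\vec{A}}
\newcommand{\bo}{\vec{B}}
\newcommand{\co}{\vec{C}}
\newcommand{\xo}{\vec{X}}
\newcommand{\yo}{\vec{Y}}
\newcommand{\zo}{\vec{Z}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Rt}{\widetilde{R}}

\begin{document}

\title{\bf A short proof of the one-sided compactness theorem for bilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Masty{\l}o and Silva on the interpolation of compact bilinear operators by
Aronszajn--Gagliardo functors. The operator is compared with a single truncation of itself, which factors through
the compact endpoint. One elementary estimate for the error then yields the theorem directly, without
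Lions--Peetre lemmas and without a passage to vector-valued sequence spaces. The known applications to the complex,
Peetre and real methods follow.
\end{abstract}

\section{Introduction}

Compact bilinear operators occur in several parts of analysis. Well known examples are the commutators of bilinear
Calder\'on--Zygmund operators with functions in $C\!M\!O$ (see \cite{BT}). Compactness is often easy to check on one
pair of spaces only, and so one would like to know when it passes from one endpoint to the interpolation spaces.

For linear operators this question goes back to Krasnosel'ski\u{\i} \cite{Kr}, Lions and Peetre \cite{LP}, and
Persson \cite{Per}. Cobos and Peetre \cite{CP} studied it for the orbit and coorbit functors of Aronszajn and
Gagliardo \cite{AG}, generated by couples with a certain approximation property $(Ap)$. One-sided theorems, which
include the real method, were obtained by Cwikel \cite{Cw} and by Cobos, K\"uhn and Schonbek \cite{CKS}. The
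bilinear question was raised by Calder\'on \cite{Cal} for the complex method. For the real methods we refer to
\cite{CFM, SF}, and for estimates of the measure of non-compactness to \cite{BC, MS1} and to the recent
multilinear paper \cite{MS3}.

The bilinear theorem for Aronszajn--Gagliardo functors is due to Masty{\l}o and Silva \cite[Theorem 4.6]{MS2}, and
theirs is the only proof we know in this generality. It has two stages. First an operator between couples with
property $(Ap)$ is split into thirteen terms, which are treated in eight steps with the help of two bilinear
Lions--Peetre lemmas. The result is then transferred to arbitrary couples through vector-valued $\ell_1$ and
$\ell_\infty$ spaces. This uses a bilinear interpolation theorem for orbits and coorbits, two inclusions from
\cite{CP}, and estimates of fundamental functions.

In this paper we prove the theorem in one stage and with one approximating operator. We truncate each argument on
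one side only, so that it falls into the endpoint space with index $0$. We truncate the value on the opposite side,
so that it falls into the intersection of the target couple. The truncated operator factors through the compact
endpoint operator, so no interpolation is needed to see that it is compact. The error tends to zero uniformly with
respect to the contractions which define orbits and coorbits, and this uniformity replaces the second stage.

Several ingredients are not new. The scheme of approximating by compact operators and interpolating the error is
that of \cite{Kr, Per}, and the truncations are built from the operators of \cite{CP}. We use endpoint compactness
in two ways: to improve convergence in the sum of a couple to convergence at the endpoint, and to make pointwise
convergence uniform. Both devices are familiar from \cite{CP, CKS}, and they appear in steps (v) and (vi) of the
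proof of \cite[Theorem 3.2]{MS2}. The expansion in a double series is also used in \cite[Theorem 4.1]{MS2}. Our
contribution is the choice of the approximating operator and the uniform form of the estimate. The whole argument
consists of Proposition \ref{norms} and Theorems \ref{key} and \ref{main}, and it quotes no theorem on
interpolation.

\section{Definitions and a preliminary result}

Our notation is that of \cite{BL, MS2}. All linear and bilinear operators are bounded. A bilinear operator
$T\colon X\times Y\to Z$ is \emph{compact} if it maps bounded sets to totally bounded sets. For linear operators
$U$ and $V$, the symbol $T(U,V)$ stands for the map $(a,b)\mapsto T(Ua,Vb)$.

Let $\xo=(X_0,X_1)$ be a Banach couple. A Banach space $X$ is \emph{intermediate} for $\xo$ if
$X_0\cap X_1\hookrightarrow X\hookrightarrow X_0+X_1$. We write $X_j^{\circ}$ for the closure of $X_0\cap X_1$ in
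$X_j$, and $\xo^{\circ}:=(X_0^{\circ},X_1^{\circ})$. An operator $U\colon\ao\to\xo$ is a linear map from $A_0+A_1$
to $X_0+X_1$ with
\[
\|U\|_{\ao\to\xo}:=\max_{j=0,1}\|U\|_{A_j\to X_j}<\infty.
\]
We call $U$ a \emph{contraction} if this norm is at most $1$. As in \cite{MS2}, the notation
$T\colon\xo\times\yo\to\zo$ means that $T$ is a bounded bilinear operator from $(X_0+X_1)\times(Y_0+Y_1)$ to
$Z_0+Z_1$ which is also bounded from $X_j\times Y_j$ to $Z_j$ for $j=0,1$.

Let $\Phi$ be the class of functions $\varphi\colon(0,\infty)^2\to(0,\infty)$ which are positively homogeneous of
degree one and non-decreasing in both variables. They are extended to $[0,\infty)^2$ by continuity. For
$\varphi\in\Phi$, we write $(A,B;C)\in\mathcal{B}_{\varphi}(\ao,\bo;\co)$ if $A$, $B$, $C$ are intermediate for
$\ao$, $\bo$, $\co$, respectively, and every $S\colon\ao\times\bo\to\co$ maps $A\times B$ into $C$ with
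\[
\|S\|_{A\times B\to C}\leq\varphi\big(\|S\|_{A_0\times B_0\to C_0},\,\|S\|_{A_1\times B_1\to C_1}\big).
\]
Note that a space which is intermediate for $\ao^{\circ}$ is also intermediate for $\ao$.

We need one standard fact about compact sets.

\begin{proposition}
\label{norms}
Let $\zo$ be a Banach couple, let $\mathcal{K}$ be a compact subset of $Z_0$, and let $\eta>0$. Then there is
$\rho>0$ such that $\|z-z'\|_{Z_0}<\eta$ whenever $z,z'\in\mathcal{K}$ and $\|z-z'\|_{Z_0+Z_1}<\rho$.
\end{proposition}

\begin{proof}
The set $\{z-z';\, z,z'\in\mathcal{K},\ \|z-z'\|_{Z_0}\geq\eta\}$ is compact in $Z_0$ and does not contain $0$.
Hence the continuous function $\|\cdot\|_{Z_0+Z_1}$ has a positive lower bound $\rho$ on it.
\end{proof}

\section{Truncation of compact bilinear operators on couples with approximation property}

This section contains the only estimate that we need. A Banach couple $\ao$ has the \emph{approximation property}
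$(Ap)$ (see \cite{CP, MS2}) if there are operators $P_n,P_n^{+},P_n^{-}\colon\ao\to\ao$, $n\in\mathbb{N}$, such that
\begin{itemize}
\item[{\rm(I)}] their norms from $\ao$ to $\ao$ are bounded independently of $n$;
\item[{\rm(II)}] $P_n+P_n^{+}+P_n^{-}=I$ on $A_0+A_1$;
\item[{\rm(III)}] $P_n\colon A_0+A_1\to A_0\cap A_1$, $P_n^{+}\colon A_0\to A_1$ and $P_n^{-}\colon A_1\to A_0$
are bounded, and the norms of the last two operators tend to $0$ as $n\to\infty$.
\end{itemize}

Suppose that $\ao$, $\bo$ and $\co$ have this property, with operators denoted by the letters $P$, $Q$ and $R$,
respectively. We define the one-sided truncations
\[
\Pt_n:=P_n+P_n^{-},\qquad \Qt_n:=Q_n+Q_n^{-},\qquad \Rt_n:=R_n+R_n^{+}.
\]
By (I) and (III), for each $n$ the operators
\begin{equation}
\label{maps}
\Pt_n\colon A_0+A_1\to A_0,\qquad \Qt_n\colon B_0+B_1\to B_0,\qquad \Rt_n\colon C_0\to C_0\cap C_1
\end{equation}
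are bounded. Let $M\geq1$ be a common bound for the norms of all $\Pt_n$, $\Qt_n$, $\Rt_n$ and $R_n^{-}$ on their
couples. By (III),
\[
\varepsilon_n:=\max\big\{\|P_n^{+}\|_{A_0\to A_1},\,\|Q_n^{+}\|_{B_0\to B_1},\,\|R_n^{-}\|_{C_1\to C_0}\big\}\to0.
\]
Given $T\colon\xo\times\yo\to\zo$ and contractions $U\colon\ao\to\xo$, $V\colon\bo\to\yo$, $W\colon\zo\to\co$, we
consider the error of truncation
\[
D_n^{U,V,W}:=WT(U,V)-\Rt_nWT(U\Pt_n,V\Qt_n)\colon\ \ao\times\bo\to\co.
\]

\begin{theorem}
\label{key}
Let $\ao$, $\bo$, $\co$ have property $(Ap)$, and let
$(A,B;C)\in\mathcal{B}_{\varphi}(\ao^{\circ},\bo^{\circ};\co)$, where $\varphi\in\Phi$ and $\varphi(s,1)\to0$ as
$s\to0$. If $T\colon\xo\times\yo\to\zo$ is compact from $X_0\times Y_0$ to $Z_0$, then
\[
\gamma_n:=\sup_{U,V,W}\big\|D_n^{U,V,W}\big\|_{A\times B\to C}\to0\quad\text{as } n\to\infty,
\]
where the supremum is taken over all contractions $U$, $V$, $W$ as above.
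\end{theorem}

\begin{proof}
After multiplying $T$ by a constant, we may assume that its norms on the sums and at both endpoints are at most $1$.
Then $D_n^{U,V,W}$ has norm at most $1+M^3$ at both endpoints. Applying the hypothesis on $(A,B;C)$ to its
restriction to $\ao^{\circ}\times\bo^{\circ}$, we get
\[
\gamma_n\leq\varphi(\delta_n,1+M^3),\quad\text{where}\quad
\delta_n:=\sup_{U,V,W}\big\|D_n^{U,V,W}\big\|_{A_0^{\circ}\times B_0^{\circ}\to C_0}.
\]
Since $\varphi$ is homogeneous, it suffices to show that $\delta_n\to0$.

Let $\mathcal{K}$ be the closure in $Z_0$ of $\{T(x,y);\,\|x\|_{X_0}\leq M,\ \|y\|_{Y_0}\leq M\}$. This set is
compact. Fix $\eta>0$ and take $\rho$ from Proposition \ref{norms}. The set $\mathcal{K}\cap Z_1$ is totally bounded
in $Z_0$, so it contains a finite $\eta$-net $\zeta_1,\dots,\zeta_k$ for the norm of $Z_0$. Put
$L:=\max_i\|\zeta_i\|_{Z_1}$.

Now take any contractions $U$, $V$, $W$, and any $a\in A_0\cap A_1$ and $b\in B_0\cap B_1$ with $\|a\|_{A_0}\leq1$
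and $\|b\|_{B_0}\leq1$. Then
\[
z:=T(Ua,Vb)\in\mathcal{K}\cap Z_1,\qquad z_n:=T(U\Pt_na,V\Qt_nb)\in\mathcal{K},
\]
and, since $I=R_n^{-}+\Rt_n$,
\[
D_n^{U,V,W}(a,b)=R_n^{-}Wz+\Rt_nW(z-z_n).
\]
For the first term, we choose $i$ with $\|z-\zeta_i\|_{Z_0}\leq\eta$ and obtain
\[
\|R_n^{-}Wz\|_{C_0}\leq\|R_n^{-}W(z-\zeta_i)\|_{C_0}+\|R_n^{-}W\zeta_i\|_{C_0}\leq M\eta+L\varepsilon_n.
\]
For the second term, (II) and bilinearity give
\[
z-z_n=T(UP_n^{+}a,Vb)+T(U\Pt_na,VQ_n^{+}b).
\]
Here $\|UP_n^{+}a\|_{X_1}\leq\varepsilon_n$ and $\|VQ_n^{+}b\|_{Y_1}\leq\varepsilon_n$, so
$\|z-z_n\|_{Z_0+Z_1}\leq(1+M)\varepsilon_n$. As soon as $(1+M)\varepsilon_n<\rho$, we therefore have
$\|z-z_n\|_{Z_0}<\eta$, and so $\|\Rt_nW(z-z_n)\|_{C_0}\leq M\eta$.

The numbers $\rho$ and $L$ do not depend on $U$, $V$, $W$, $a$, $b$, and the pairs $(a,b)$ considered are dense in
the unit ball of $A_0^{\circ}\times B_0^{\circ}$. Thus $\delta_n\leq2M\eta+L\varepsilon_n$ for all large $n$. Since
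$\eta>0$ was arbitrary, $\delta_n\to0$.
\end{proof}

\section{Compactness theorem for Aronszajn--Gagliardo functors}

We first recall the two constructions from \cite{AG}. Let $A$ be intermediate for $\ao$. The orbit
$Orb_A^{\ao}(\xo)$ consists of all $x\in X_0+X_1$ of the form
\[
x=\sum_{i=1}^{\infty}U_ia_i\quad(\text{convergence in } X_0+X_1),
\]
where the $U_i\colon\ao\to\xo$ are contractions and $\sum_i\|a_i\|_A<\infty$. The norm of $x$ is the infimum of
$\sum_i\|a_i\|_A$ over such representations. If $C$ is intermediate for $\co$, then the coorbit $Corb_C^{\co}(\zo)$
consists of all $z\in Z_0+Z_1$ such that $Wz\in C$ for every contraction $W\colon\zo\to\co$ and
\[
\|z\|_{Corb_C^{\co}(\zo)}:=\sup_W\|Wz\|_C<\infty.
\]

We can now prove the main result.

\begin{theorem}
\label{main}
Let $\ao$, $\bo$, $\co$ have property $(Ap)$, and let
$(A,B;C)\in\mathcal{B}_{\varphi}(\ao^{\circ},\bo^{\circ};\co)$, where $\varphi\in\Phi$ and $\varphi(s,1)\to0$ as
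$s\to0$. Let $\xo$, $\yo$, $\zo$ be arbitrary Banach couples. If $T\colon\xo\times\yo\to\zo$ is compact from
$X_0\times Y_0$ to $Z_0$, then
\[
T\colon Orb_A^{\ao}(\xo)\times Orb_B^{\bo}(\yo)\to Corb_C^{\co}(\zo)
\]
is a compact bilinear operator.
\end{theorem}

\begin{proof}
Let $\Omega$ be the product of the open unit balls of the two orbits. For each $(x,y)\in\Omega$, fix
representations $x=\sum_iU_ia_i$ and $y=\sum_jV_jb_j$ with $\sum_i\|a_i\|_A\leq1$ and $\sum_j\|b_j\|_B\leq1$, and put
\[
x_n:=\sum_iU_i\Pt_na_i,\qquad y_n:=\sum_jV_j\Qt_nb_j.
\]
By \eqref{maps}, these series converge absolutely in $X_0$ and $Y_0$, and
\begin{equation}
\label{bounded}
\|x_n\|_{X_0}\leq\|\Pt_n\|_{A\to A_0},\qquad\|y_n\|_{Y_0}\leq\|\Qt_n\|_{B\to B_0}.
\end{equation}
Let $W\colon\zo\to\co$ be a contraction. Since $T$, $W$ and $\Rt_n$ are continuous on the sums, we have in $C_0+C_1$
\[
WT(x,y)-\Rt_nWT(x_n,y_n)=\sum_{i,j}D_n^{U_i,V_j,W}(a_i,b_j).
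\]
The general term has norm at most $\gamma_n\|a_i\|_A\|b_j\|_B$ in $C$. So the series converges in $C$ to the same
sum, and
\begin{equation}
\label{error}
\big\|WT(x,y)-\Rt_nWT(x_n,y_n)\big\|_C\leq\gamma_n.
\end{equation}
By \eqref{maps}, $L_n:=\|\Rt_n\|_{C_0\to C}$ is finite. Hence $WT(x,y)\in C$, with norm at most
$\gamma_n+L_n\|T(x_n,y_n)\|_{Z_0}$ for every $W$, and so $T(x,y)\in Corb_C^{\co}(\zo)$. Applying \eqref{error} to two
points $(x,y)$ and $(x',y')$ of $\Omega$ and taking the supremum over $W$, we get
\begin{equation}
\label{distance}
\|T(x,y)-T(x',y')\|_{Corb_C^{\co}(\zo)}\leq2\gamma_n+L_n\|T(x_n,y_n)-T(x_n',y_n')\|_{Z_0}.
\end{equation}

Given $\eta>0$, use Theorem \ref{key} to fix $n$ with $\gamma_n\leq\eta$. By \eqref{bounded} and the compactness of
$T\colon X_0\times Y_0\to Z_0$, the set $\{T(x_n,y_n);\,(x,y)\in\Omega\}$ is totally bounded in $Z_0$. We can
therefore divide $\Omega$ into finitely many parts, on each of which the last term of \eqref{distance} is at most
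$\eta$. The image of each part under $T$ has diameter at most $3\eta$ in $Corb_C^{\co}(\zo)$. Thus $T(\Omega)$ is
totally bounded, and the theorem follows.
\end{proof}

Theorem \ref{main} contains \cite[Theorem 4.6]{MS2}. That theorem has the same conclusion, and it assumes in
addition that $(A,B;C)\in\mathcal{B}_{\varphi}(\ao,\bo;\co)$, that $\varphi(1,s)\to0$, and that the fundamental
functions $\psi_A(s,1)$, $\psi_B(s,1)$ and $\phi_C(s,1)$ tend to $0$ as $s\to0$. None of these conditions was used
above. The first stage of the original proof, \cite[Theorem 3.2]{MS2}, is now a special case.

\begin{corollary}
Let $\ao$, $\bo$, $\co$ and $A$, $B$, $C$ be as in Theorem $\ref{main}$. If $T\colon\ao\times\bo\to\co$ is compact
from $A_0\times B_0$ to $C_0$, then it is compact from $A\times B$ to $C$.
\end{corollary}

\begin{proof}
The identity of a couple is a contraction, so $A\hookrightarrow Orb_A^{\ao}(\ao)$,
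$B\hookrightarrow Orb_B^{\bo}(\bo)$ and $Corb_C^{\co}(\co)\hookrightarrow C$. Apply Theorem \ref{main} with
$\xo=\ao$, $\yo=\bo$ and $\zo=\co$.
\end{proof}

We finish by indicating how the applications in \cite[Theorems 4.7, 4.8 and 4.10]{MS2} are recovered. Let
$\vec{c}_0:=(c_0,c_0(2^{-k}))$ and $\vec{\ell}_p:=(\ell_p,\ell_p(2^{-k}))$, $p=1,\infty$, be couples of sequences
indexed by $k\in\mathbb{Z}$. They have property $(Ap)$, with $P_n$, $P_n^{+}$, $P_n^{-}$ the restrictions to
$|k|\leq n$, $k>n$ and $k<-n$. Let $0<\theta<1$, and let $E$ and $F$ be Banach sequence lattices intermediate for
$\vec{\ell}_1$ and $\vec{\ell}_{\infty}$, respectively. Up to equivalence of norms, Peetre's method, Ovchinnikov's
method and the general $J$- and $K$-methods are given by (see \cite{BK, Janson, Ov})
\[
\langle\,\cdot\,\rangle_{\theta}=Orb_{c_0(2^{-k\theta})}^{\vec{c}_0},\quad
H_{\theta}=Corb_{\ell_1(2^{-k\theta})}^{\vec{\ell}_1},\quad
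J_E=Orb_E^{\vec{\ell}_1},\quad K_F=Corb_F^{\vec{\ell}_{\infty}}.
\]
We denote Calder\'on's complex method by $[\,\cdot\,]_{\theta}$. In (i) and (ii) below the scalars are complex.

\begin{corollary}
Let $T\colon\xo\times\yo\to\zo$ be compact from $X_0\times Y_0$ to $Z_0$. Then the following operators are
compact{\rm:}
\begin{itemize}
\item[{\rm(i)}] $T\colon Orb_{[\ao]_{\theta}}^{\ao}(\xo)\times Orb_{[\bo]_{\theta}}^{\bo}(\yo)\to
Corb_{[\co]_{\theta}}^{\co}(\zo)$, if $\ao$, $\bo$, $\co$ have property $(Ap)${\rm;}
\item[{\rm(ii)}] $T\colon\langle\xo\rangle_{\theta}\times\langle\yo\rangle_{\theta}\to H_{\theta}(\zo)${\rm;}
\item[{\rm(iii)}] $T\colon J_{E_0}(\xo)\times J_{E_1}(\yo)\to K_F(\zo)$, if $E_0$, $E_1$, $F$ are Banach sequence
lattices with $(E_0,E_1;F)\in\mathcal{B}_{\varphi}(\vec{\ell}_1,\vec{\ell}_1;\vec{\ell}_{\infty})$, where
$\varphi\in\Phi$ and $\varphi(s,1)\to0$ as $s\to0$.
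\end{itemize}
\end{corollary}

\begin{proof}
By Calder\'on's bilinear theorem,
$([\ao]_{\theta},[\bo]_{\theta};[\co]_{\theta})\in\mathcal{B}_{\varphi}(\ao,\bo;\co)$ for all couples, with
$\varphi(s,t)=s^{1-\theta}t^{\theta}$. Moreover, $[\ao^{\circ}]_{\theta}=[\ao]_{\theta}$ isometrically (see
\cite[Theorems 4.4.1 and 4.2.2]{BL}). Applying the first fact to $\ao^{\circ}$, $\bo^{\circ}$ and $\co$, we obtain
(i) from Theorem \ref{main}. Statement (ii) is the case $\ao=\bo=\vec{c}_0$, $\co=\vec{\ell}_1$ of (i), because
$[\vec{c}_0]_{\theta}=c_0(2^{-k\theta})$ and $[\vec{\ell}_1]_{\theta}=\ell_1(2^{-k\theta})$. Since
$\vec{\ell}_1^{\,\circ}=\vec{\ell}_1$, statement (iii) is the case $\ao=\bo=\vec{\ell}_1$,
$\co=\vec{\ell}_{\infty}$ of Theorem \ref{main}.
\end{proof}

\end{document}
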